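\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\VS}{\mathcal V^S}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\der}{\partial}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Bethe algebra, quasi-polynomials, and an Euler integral]
{Dynamical $\slt$ Bethe algebra, pairs of quasi-polynomials,
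and an Euler integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bethe algebra, trigonometric Gaudin model, Wronskian,
quasi-polynomials, Euler integral, dynamical Weyl group}
\subjclass[2020]{17B80, 81R12, 14M15}

\begin{abstract}
Slinkin, Thompson, and Varchenko identified the trigonometric and
dynamical $\slt$ Bethe algebras with algebras of functions on pairs of
quasi-polynomials. We give a short proof of their theorem, without the
Bethe ansatz. One solution of the universal differential equation is a
one-dimensional Euler integral. The theorem follows from this solution
by counting dimensions.
\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

The Hamiltonians of a quantum integrable model generate a commutative
algebra, the Bethe algebra, which acts on the space of states. In the
terminology of \cite{STV}, a scheme $X$ \emph{geometrizes} the model if
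this action is isomorphic to the action of the algebra $\Oc_X$ of
functions on itself by multiplication. The joint spectrum of the
Hamiltonians is then $X$.

\smallskip
Slinkin, Thompson, and Varchenko \cite{STV} geometrized the
trigonometric $\slt$ Gaudin model. Let $n=m+\ell$, $\nu=\ell-m$,
$\mu\notin \frac n2+\Z$, and $\zeta=\frac\mu2-\frac\nu4$. The space of
states $\VS[\nu]$ consists of the $S_n$-invariant polynomials in
$z_1,\dots,z_n$ with values in the weight $\nu$ subspace of
$(\C^2)^{\otimes n}$. The Bethe algebra is generated by the coefficients
of a second order differential operator $\F$, which depends on $\mu$.
Their theorem says that the model is geometrized by the affine space of
pairs
\[
p=x^{-\zeta}(x^m+p_1x^{m-1}+\dots+p_m),\qquad
q=x^{\zeta}(x^\ell+q_1x^{\ell-1}+\dots+q_\ell).
\]
The operator $\F$ corresponds to the operator with kernel spanned by
$p,q$, the variables $z_s$ to the roots of the Wronskian, and the
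dynamical Weyl group to the transposition of $p$ and $q$. For $\nu=0$
the fibers of the Wronski map then geometrize the dynamical Gaudin model
of \cite{RST} on the eigenspaces $E[\mu]$ of the KZB operator $H_0$. In
this paper we give a new proof of all of these statements, which make up
\cite[Section 11]{STV}, under the same assumption on $\mu$.

\smallskip
The proof in \cite{STV} follows the method of Mukhin, Tarasov, and
Varchenko \cite{MTV2,MTV3}. It constructs Bethe vectors, uses the facts
that they are nonzero and form a basis for generic $z$, finds two
quasi-polynomials for each of them, and compares the result with the
generic fibers of the Wronski map. We know of no other proof of this
theorem. For the rational Gaudin model, the kernel of the universal
operator was described in \cite{MTV1}, and later, without the Bethe
ansatz, by identities in the group algebra of $S_n$ \cite{P,KP}; see also
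\cite{KMT}. Cyclic vectors for Gaudin algebras of other Lie algebras are
obtained in \cite{R} and, in the trigonometric case with generic
parameter, in \cite{IKR}.

\smallskip
Our observation is that it is enough to know the kernel of $\F$ on
\emph{one vector}, the vector $v_+\in\VS[\nu]$ of degree zero, and that
on this vector the answer is explicit. The function
\begin{equation}\label{intro}
\Psi(x)=\sum_{|J|=m}\Big(x^{-\zeta}\int_0^x t^{2\zeta-m-1}(x-t)^m
\prod_{s\notin J}(t-z_s)\,dt\Big)\,v_J
\end{equation}
is a quasi-polynomial with leading coefficient proportional to $v_+$,
and a few lines show that $\F\Psi=0$. The Weyl group gives a second
solution. Hence the Bethe algebra modulo the annihilator of $v_+$ is
generated by $n$ elements. It contains $n$ algebraically independent
symmetric polynomials, so these generators are free. A comparison of
graded characters shows that $v_+$ is cyclic, and the theorem follows.

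\smallskip
We have not found formula \eqref{intro} or this reduction to one vector
in the literature. The other ingredients are known. The passage from a
first order system to its column determinant is due to Chervov and
Talalaev \cite{CT}, see also \cite{CF}. The recursion for the
coefficients of the solutions, and the closing argument by injectivity
and graded characters, come from \cite{MTV2,MTV3} and are used in
\cite{STV}. Lemma~\ref{lem A} is due to Tarasov and Varchenko \cite{TV},
and Lemma~\ref{lem E} to Felder, Jensen, and Varchenko \cite{FV,JV}; we
include short proofs of both. We quote without proof only the facts that
set up the models: the Gaudin operators commute, the KZB operators
commute, and the latter generate the algebra of \cite{RST}.

\smallskip
The introduction of \cite{STV} discusses tensor products of arbitrary
irreducible modules, while the isomorphisms there are proved for tensor
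powers of $\C^2$. We also treat the general case. There one has to
discard the pairs $p,q$ with a common zero, see Corollary~\ref{cor spin}.

\medskip
Sections \ref{sec 2} and \ref{sec 3} describe the models.
Section~\ref{sec 4} contains the solution \eqref{intro}.
Section~\ref{sec 5} fixes notation for pairs of quasi-polynomials, and
the main results, Theorems \ref{thm main} and \ref{thm Weyl}, are proved
in Section~\ref{sec 6}.

\section{Trigonometric and dynamical Gaudin models}\label{sec 2}

\subsection{Gaudin operators}
Let $e,f,h$ be the standard basis of $\slt$ and $V_d$ the irreducible
module of dimension $d+1$. The Casimir element
$C=\frac14h^2-\frac12h+ef$ acts on $V_d$ as $C_d=d(d+2)/4$. Put
\[
\Omega=\tfrac12h\otimes h+e\otimes f+f\otimes e,\qquad
V=V_{m_1}\otimes\dots\otimes V_{m_n},\qquad M=m_1+\dots+m_n .
\]
Superscripts indicate tensor factors, and $V[\nu]$ is the eigenspace of
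$h$ with eigenvalue $\nu$.

For distinct nonzero numbers $z_1,\dots,z_n$ and $\mu\in\C$, the
\emph{trigonometric Gaudin operators} are
\begin{equation}\label{K}
\K_s(\mu)=\frac\mu2h^{(s)}+\sum_{t\ne s}\Big[
\frac{z_s+z_t}{2(z_s-z_t)}\,\Omega^{(s,t)}
+\frac12\big(e^{(s)}f^{(t)}-f^{(s)}e^{(t)}\big)\Big].
\end{equation}
They preserve $V[\nu]$ and commute with each other, by the classical
Yang--Baxter equation \cite{EFK}. The unital algebra they generate on
$V[\nu]$ is the \emph{Bethe algebra} $\B(z;\mu;V[\nu])$.

\subsection{Universal differential operator}
Put $\theta=x\der_x$, $y_s=z_s/(x-z_s)$, and
\[
e(x)=\sum_sy_se^{(s)},\qquad f(x)=\sum_s(1+y_s)f^{(s)},\qquad
h(x)=\sum_s\big(\tfrac12+y_s\big)h^{(s)} .
\]
Define operators on $V[\nu]$-valued functions of $x$ by
\begin{gather}
\label{D}
\D=\Big(\theta+\frac{\mu+h(x)}2\Big)\Big(\theta-\frac{\mu+h(x)}2\Big)
-e(x)f(x),\\
\label{F}
\F=x^{-2}\,W^{1/2}\,\D\,W^{-1/2},\qquad W=\prod_s(x-z_s)^{m_s}.
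\end{gather}
Then $(2\pi\ii)^2\D$ is the column determinant of
\cite[Section 4.1]{STV}, and $\F$ is its conjugate from
\cite[Section 8.1]{STV}.

\begin{lem}\label{lem D}
We have
\[
\D=\theta^2-\frac{(\mu+\nu/2)^2}4
-\sum_s\big(C_{m_s}\,y_s(1+y_s)+\K_s(\mu)\,y_s\big).
\]
In particular, the coefficients of $\F$ generate $\B(z;\mu;V[\nu])$.
\end{lem}

\begin{proof}
Expand
$\D=\theta^2-\frac12xh'(x)-\frac14(\mu+h(x))^2-e(x)f(x)$ using
\[
xy_s'=-y_s(1+y_s),\qquad y_sy_t=\frac{z_ty_s-z_sy_t}{z_s-z_t}.
\]
The nonconstant terms involving only the factor $s$ add up to
$-C^{(s)}y_s(1+y_s)-\frac\mu2h^{(s)}y_s$. The terms involving two
factors $s,t$ contribute to the coefficient of $-y_s$ the operator
\[
\frac{z_s+z_t}{4(z_s-z_t)}\,h^{(s)}h^{(t)}
+\frac{z_se^{(s)}f^{(t)}+z_tf^{(s)}e^{(t)}}{z_s-z_t},
\]
which is the summand in \eqref{K}. The constant term is the value at
$x=\infty$.
\end{proof}

\subsection{Operator $\A$}
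Let $\mu\notin\frac M2+\Z$. Let $\rho$ be the operator on $V[\nu]$ which
acts in the isotypic component of type $V_d$ as the nonzero scalar
\begin{equation}\label{rho}
\rho_d=\prod_{j=0}^{(d-\nu)/2-1}\frac{\mu+d/2-j}{\mu-d/2+j}\,.
\end{equation}
Let $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in
SL_2$. The isomorphism
\[
\A=w\rho\,:\,V[\nu]\to V[-\nu]
\]
is the dynamical Weyl group operator of \cite[Section 2.5]{TV}, denoted
by $\A(\mu+\frac\nu2-1)$ in \cite{STV}. It does not depend on $z$. A
check over a symbol will mean that $(\mu,\nu)$ is replaced by
$(-\mu,-\nu)$.

\begin{lem}[\cite{TV}]\label{lem A}
On $V[\nu]$ we have $\A\,\K_s(\mu)=\K_s(-\mu)\,\A$. Consequently
$\A\F=\check\F\A$.
\end{lem}

\begin{proof}
Since $[h^{(s)},C]=2\sum_{t\ne s}(e^{(s)}f^{(t)}-f^{(s)}e^{(t)})$, we have
\[
\K_s(\mu)=R_s+\tfrac\mu2h^{(s)}+\tfrac14[h^{(s)},C],\qquad
w^{-1}\K_s(-\mu)w=R_s+\tfrac\mu2h^{(s)}-\tfrac14[h^{(s)},C],
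\]
where $R_s$ commutes with $\slt$, and hence with $\rho$. By the
Clebsch--Gordan rule, $h^{(s)}$ maps the component of type $V_d$ to the
components of types $V_{d'}$ with $d'\in\{d,d\pm2\}$. For the block from
$d$ to $d'$ the required identity is
\[
\rho_{d'}\,(2\mu+C_d-C_{d'})=\rho_d\,(2\mu-C_d+C_{d'}).
\]
It is symmetric in $d,d'$ and trivial for $d'=d$. For $d'=d+2$ it reads
$\rho_{d+2}(2\mu-d-2)=\rho_d(2\mu+d+2)$, which follows from \eqref{rho}.
The last statement follows from Lemma~\ref{lem D}.
\end{proof}

\subsection{Dynamical Bethe algebra of $E[\mu]$}
Let $M$ be even. The \emph{KZB operators} act on $V[0]$-valued functions
of $\la$:
\begin{align*}
H_0&=\frac1{2\pi\ii}\Big(\der_\la^2-\frac{\pi^2C}{\sin^2\pi\la}\Big),\\
H_s&=-h^{(s)}\der_\la+\sum_{t\ne s}\Big[\pi\ii\,
\frac{z_t+z_s}{z_t-z_s}\,\Omega^{(s,t)}
-\pi\cot(\pi\la)\big(e^{(s)}f^{(t)}-f^{(s)}e^{(t)}\big)\Big].
\end{align*}
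They commute \cite{FW}. The unital algebra they generate is the
\emph{dynamical Bethe algebra}. It coincides with the algebra generated
by the coefficients of the operator of \cite{RST}, by the trigonometric
limit of \cite[Theorem 4.9]{ThV}.

Let $\mu\notin\Z$ and $\Lambda=e^{-2\pi\ii\la}$. The space $E[\mu]$
consists of the solutions of $H_0\psi=\frac12\pi\ii\mu^2\psi$ of the form
$\psi=e^{\pi\ii\mu\la}g(\Lambda)$, where $g$ is meromorphic on $\C$ with
poles only at $\Lambda=1$. We call $g(0)$ the initial term of $\psi$. The
Weyl involution sends $\psi(\la)$ to $w\psi(-\la)$.

\begin{lem}[\cite{FV,JV}]\label{lem E}
Taking the initial term is an isomorphism $E[\mu]\to V[0]$. The operator
$H_s$ preserves $E[\mu]$ and corresponds to $-2\pi\ii\,\K_s(\mu)$. The
Weyl involution maps $E[\mu]$ to $E[-\mu]$ and corresponds to $\A$.
\end{lem}

\begin{proof}
The Darboux operator $a_k=\der_\la-k\pi\cot\pi\la$ satisfies
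\[
a_k\Big(\der_\la^2-\frac{k(k-1)\pi^2}{\sin^2\pi\la}\Big)
=\Big(\der_\la^2-\frac{k(k+1)\pi^2}{\sin^2\pi\la}\Big)a_k .
\]
Since $\cot\pi\la=\ii(1+\Lambda)/(1-\Lambda)$, it multiplies the initial
term by $\pi\ii(\mu-k)$. On the component of type $V_{2j}$ we have
$C=j(j+1)$. So the equation for $\psi$ is scalar there, with solutions
$\psi_j^\mu,\psi_j^{-\mu}$, where
\[
\psi_j^{\mu}=\frac{a_j\cdots a_1\,e^{\pi\ii\mu\la}}
{\prod_{k=1}^j\pi\ii(\mu-k)}\,.
\]
These solutions have different multipliers under $\la\mapsto\la+1$. Hence
only multiples of $\psi_j^\mu$ have the required form. The initial term
of $\psi_j^\mu$ is $1$, which proves the first statement. The operator
$H_s$ commutes with $H_0$ and preserves the required form; setting
$\Lambda=0$ gives the second statement. Finally, $a_k$ changes sign under
$\la\mapsto-\la$, so
$\psi_j^\mu(-\la)=\prod_{k=1}^j\frac{\mu+k}{\mu-k}\,\psi_j^{-\mu}(\la)
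=\rho_{2j}\,\psi_j^{-\mu}(\la)$.
\end{proof}

\section{Space of $V$-valued polynomials}\label{sec 3}

From here until Section~\ref{sec spin}, let $V=V_1^{\otimes n}$ and let
$z_1,\dots,z_n$ be variables. We fix $m,\ell\geq0$ and $\mu$ with
\begin{equation}\label{ass}
m+\ell=n,\qquad \nu=\ell-m,\qquad
\zeta=\frac\mu2-\frac\nu4\notin\frac12\,\Z .
\end{equation}
The last condition is equivalent to $\mu\notin\frac n2+\Z$. Passing to
$(-\mu,-\nu)$ replaces $(\zeta,m,\ell)$ by $(-\zeta,\ell,m)$.

\subsection{Space $\VS[\nu]$}
Let $u$ be a highest weight vector of $V_1$. For $J\subset\{1,\dots,n\}$
let $v_J\in V$ have the factor $fu$ in the positions $s\in J$ and $u$
elsewhere. The vectors $v_J$ with $|J|=m$ form a basis of $V[\nu]$. Put
\[
\VS[\nu]=(V[\nu]\otimes\C[z])^{S_n},\qquad v_+=\sum_{|J|=m}v_J\in\VS[\nu],
\]
where $S_n$ permutes both the factors and the variables. We grade by
degree in $z$. The elementary symmetric polynomials are denoted by
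$\sigma_1,\dots,\sigma_n$.

An element of $\VS[\nu]$ is determined by its coefficient at
$v_{\{1,\dots,m\}}$, which is an arbitrary $S_m\times S_\ell$-invariant
polynomial. So the graded character of $\VS[\nu]$ is
\begin{equation}\label{ch}
\prod_{i=1}^m\frac1{1-\alpha^i}\;\prod_{j=1}^\ell\frac1{1-\alpha^j}\,.
\end{equation}

\subsection{Fibers of $\VS[\nu]$}
Let $b\in\C^n$ have stabilizer $S_b\subset S_n$, and put
$a_s=\sigma_s(b)$. Let $I_a\subset\C[z]$ be the ideal generated by the
$\sigma_s-a_s$, let $H$ be the local algebra of $\C[z]/I_a$ at $b$, and
put $\VS_a[\nu]=\VS[\nu]\big/\sum_s(\sigma_s-a_s)\VS[\nu]$.

\begin{lem}\label{lem fib}
We have $\VS_a[\nu]=(V[\nu]\otimes H)^{S_b}$ and $H^{S_b}=\C$. If the
$b_s$ are distinct, evaluation at $b$ is an isomorphism
$\VS_a[\nu]\to V[\nu]$.
\end{lem}

\begin{proof}
Averaging over $S_n$ gives
$\VS_a[\nu]=(V[\nu]\otimes\C[z]/I_a)^{S_n}$ and $(\C[z]/I_a)^{S_n}=\C$.
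The algebra $\C[z]/I_a$ is the product of its local algebras, which $S_n$
permutes transitively. This proves the two equalities. If $S_b$ is
trivial, then $H=\C$.
\end{proof}

\subsection{Bethe algebra of $\VS[\nu]$}
Define operators on $V$-valued functions by
\[
L_\pm=\theta\pm\zeta-\sum_s\frac x{x-z_s}\,\frac{1\mp h^{(s)}}2\,.
\]
The operator $(1-h^{(s)})/2$ multiplies $v_J$ by $1$ if $s\in J$, and by
$0$ otherwise. Since $W^{1/2}\theta W^{-1/2}=\theta-\frac12\sum_s
\frac x{x-z_s}$, formulas \eqref{D} and \eqref{F} give
\begin{equation}\label{fact}
x^2\F=L_+L_--e(x)f(x)
\end{equation}
on $V[\nu]$-valued functions. Expand at infinity:
\[
\F=\der_x^2+F_1(x)\der_x+F_2(x),\qquad
F_i(x)=\sum_{j\geq i}F_{ij}x^{-j},\qquad F_1(x)=\frac1x-\frac{W'}W .
\]
By \eqref{fact}, $F_{ij}$ is an $S_n$-invariant $\End V[\nu]$-valued
polynomial in $z$, homogeneous of degree $j-i$, and
\begin{equation}\label{ind}
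x^2\F=(\theta+\zeta-m)(\theta-\zeta-\ell)
+\sum_{j\geq1}x^{-j}\big(F_{1,j+1}\,\theta+F_{2,j+2}\big).
\end{equation}
The $F_{ij}$ commute by Lemma~\ref{lem D}. The graded unital algebra $\B$
which they generate is the \emph{Bethe algebra of} $\VS[\nu]$. By the
last statement of Lemma~\ref{lem fib}, it acts faithfully on $\VS[\nu]$.
It contains $\sigma_1,\dots,\sigma_n$, because
$F_{1j}=-\sum_sz_s^{j-1}$ for $j\geq2$.

\section{Quasi-polynomials in the kernel of $\F$}\label{sec 4}

\subsection{Euler integral}
For a polynomial $g$ in $t$, with coefficients depending on $x$ and $z$,
put
\[
\langle g\rangle=x^{-\zeta}\int_0^xt^{2\zeta-m-1}g\,dt .
\]
Here $\int_0^xt^{\beta-1}dt$ means $x^\beta/\beta$, which is defined
because the exponents $\beta$ that occur are not integers. For $j\geq0$
we have
\begin{gather}
\label{beta}
\langle(x-t)^mt^j\rangle=
\frac{m!\;x^{\zeta+j}}{(2\zeta+j)(2\zeta+j-1)\cdots(2\zeta+j-m)}\,,\\
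\label{diff}
(\theta+\zeta)\langle(x-t)^{m+1}t^j\rangle
=(m+1)\,x\,\langle(x-t)^mt^j\rangle .
\end{gather}
For large $\operatorname{Re}\zeta$ these are the beta integral and
differentiation under the integral sign. Their coefficients are rational
in $\zeta$, so they hold for all $\zeta\notin\frac12\Z$.

Put $B_J(t)=\prod_{s\notin J}(t-z_s)$ and
\[
\Psi=\sum_{|J|=m}\langle(x-t)^mB_J\rangle\,v_J,\qquad
\Phi=\sum_{|J|=m+1}\langle(x-t)^{m+1}B_J\rangle\,v_J .
\]
By \eqref{beta}, $x^{-\zeta}\Psi$ is a polynomial in $x$ of degree $\ell$
with coefficients in $\VS[\nu]$. Its leading coefficient is a nonzero
multiple of $v_+$.

\begin{thm}\label{thm Psi}
We have $\F\Psi=0$.
\end{thm}

\begin{proof}
A subscript $J$ on a vector denotes its coefficient at $v_J$. Let
$|J|=m+1$. By \eqref{diff}, and since $B_{J\setminus s}=(t-z_s)B_J$ for
$s\in J$,
\[
(L_+\Phi)_J=\sum_{s\in J}\frac x{x-z_s}
\big\langle(x-t)^m\big[(x-z_s)-(x-t)\big]B_J\big\rangle
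=\sum_{s\in J}\frac x{x-z_s}\,\Psi_{J\setminus s}.
\]
Thus $L_+\Phi=f(x)\Psi$. Now let $|J|=m$. By \eqref{beta},
$(\theta-\zeta)\Psi_J=\langle(x-t)^m\,tB_J'\rangle$. Since
$B_J'=\sum_{s\notin J}B_{J\cup s}$,
\[
(L_-\Psi)_J=\sum_{s\notin J}
\Big\langle(x-t)^m\Big[t-\frac{x(t-z_s)}{x-z_s}\Big]B_{J\cup s}\Big\rangle
=\sum_{s\notin J}\frac{z_s}{x-z_s}\,\Phi_{J\cup s}.
\]
Thus $L_-\Psi=e(x)\Phi$. Finally,
\[
[L_+,e(x)]=\sum_s\big(xy_s'+y_s(1+y_s)\big)e^{(s)}=0 .
\]
Therefore $L_+L_-\Psi=e(x)L_+\Phi=e(x)f(x)\Psi$, and \eqref{fact} gives
the theorem.
\end{proof}

\subsection{Series $P$ and $Q$}

\begin{lem}\label{lem PQ}
The operator $\F$ annihilates unique formal series
\[
P=x^{m-\zeta}\Big(1+\sum_{k\geq1}P_kx^{-k}\Big),\qquad
Q=x^{\ell+\zeta}\Big(1+\sum_{k\geq1}Q_kx^{-k}\Big)
\]
with coefficients in $\B$. The elements $P_k,Q_k$ are homogeneous of
degree $k$, and
\[
P_kv_+=0\ \ \text{for}\ k>m,\qquad Q_kv_+=0\ \ \text{for}\ k>\ell .
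\]
\end{lem}

\begin{proof}
Put $Q_0=1$. By \eqref{ind}, the equation $\F Q=0$ is the recursion
\[
k(2\zeta+\nu-k)\,Q_k=\sum_{j=1}^k
\big((\ell+\zeta-k+j)F_{1,j+1}+F_{2,j+2}\big)Q_{k-j}.
\]
The scalar on the left is nonzero by \eqref{ass}. So $Q$ exists, is
unique, and $Q_k$ has degree $k$. The same recursion determines a
solution in $x^{\ell+\zeta}\,\VS[\nu][[x^{-1}]]$ by its leading
coefficient. By Theorem~\ref{thm Psi}, $Qv_+$ is therefore a multiple of
$\Psi$, and $Q_kv_+=0$ for $k>\ell$.

The argument for $P$ is the same, with $\A^{-1}\check\Psi$ in place of
$\Psi$. Indeed, $\F\A^{-1}\check\Psi=0$ by Lemma~\ref{lem A}. The operator
$\A$ commutes with $S_n$, and since $v_+$ lies in the component $V_n$,
\begin{equation}\label{c}
\A v_+=c\,\check v_+,\qquad c=(-1)^m\rho_n\ne0 .
\end{equation}
So $x^\zeta\A^{-1}\check\Psi$ is a polynomial of degree $m$ with
coefficients in $\VS[\nu]$, whose leading coefficient is a nonzero
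multiple of $v_+$.
\end{proof}

\section{Functions on pairs of quasi-polynomials}\label{sec 5}

\subsection{Algebra $\Oc$}
Let $\Oc=\Oc(\zeta,m,\ell)=\C[p_1,\dots,p_m,q_1,\dots,q_\ell]$ be the
algebra of functions on the space of pairs
\[
p=x^{-\zeta}(x^m+p_1x^{m-1}+\dots+p_m),\qquad
q=x^{\zeta}(x^\ell+q_1x^{\ell-1}+\dots+q_\ell).
\]
With $\deg p_k=\deg q_k=k$, its graded character is \eqref{ch}. Define
$\Sigma_1,\dots,\Sigma_n\in\Oc$ by
\[
\Wr(p,q)=pq'-p'q=\frac{2\zeta+\nu}x
\Big(x^n+\sum_{s=1}^n(-1)^s\Sigma_sx^{n-s}\Big).
\]
These functions are the components of the \emph{Wronski map}. They make
$\Oc$ a module over $\C[\sigma_1,\dots,\sigma_n]$. The algebra of
functions on the fiber over $a\in\C^n$ is
$\Oc_a=\Oc/(\Sigma_1-a_1,\dots,\Sigma_n-a_n)$.

\subsection{Operator $\G$}
The monic operator of order two annihilating $p$ and $q$ is
\begin{equation}\label{G}
\G=\der_x^2+G_1(x)\der_x+G_2(x),\qquad
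G_1=-\frac{\Wr(p,q)'}{\Wr(p,q)},\qquad
G_2=\frac{\Wr(p',q')}{\Wr(p,q)} .
\end{equation}
Since $2\zeta+\nu\ne0$, we have expansions
$G_i(x)=\sum_{j\geq i}G_{ij}x^{-j}$ with $G_{ij}\in\Oc$.

\section{Isomorphisms}\label{sec 6}

\subsection{Isomorphism of algebras and modules}
Since $\Oc$ is a polynomial algebra and $\B$ is commutative, there is a
graded homomorphism
\[
\tau:\Oc\to\B,\qquad p_i\mapsto P_i,\quad q_j\mapsto Q_j
\qquad(1\leq i\leq m,\ \ 1\leq j\leq\ell).
\]
Define $\varphi:\Oc\to\VS[\nu]$ by $\varphi(g)=\tau(g)v_+$. Then
$\varphi(g_1g_2)=\tau(g_1)\varphi(g_2)$.

\begin{thm}[{\cite[Theorems 11.1 and 11.3]{STV}}]\label{thm main}
Assume \eqref{ass}. Then $\tau$ is an isomorphism of graded algebras,
\[
\tau(G_{ij})=F_{ij},\qquad \tau(\Sigma_s)=\sigma_s ,
\]
and $\varphi$ is an isomorphism of graded
$\C[\sigma_1,\dots,\sigma_n]$-modules. Thus the $\B$-module $\VS[\nu]$ is
the regular representation of $\Oc$.
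\end{thm}

\begin{proof}
Let $\mathfrak a\subset\B$ be the annihilator of $v_+$. It is an ideal.
By Lemma~\ref{lem PQ}, $\tau(p)\equiv P$ and $\tau(q)\equiv Q$ modulo
$\mathfrak a$. So $\F$ annihilates $\tau(p)$ and $\tau(q)$ over
$\B/\mathfrak a$. These are two linear equations for $F_1,F_2$. Their
determinant is the Wronskian up to sign, and its leading coefficient is a
nonzero scalar. Cramer's rule and \eqref{G} give
\begin{equation}\label{mod}
\tau(G_{ij})\equiv F_{ij},\qquad \tau(\Sigma_s)\equiv\sigma_s
\pmod{\mathfrak a}.
\end{equation}
The second congruence follows from the first, since Newton's identities
express $\Sigma_s$ through the $G_{1j}$ and $\sigma_s$ through the
$F_{1j}$ by the same polynomial.

Suppose that $g\ne0$ and $\varphi(g)=0$. The $n+1$ elements
$g,\Sigma_1,\dots,\Sigma_n$ of a polynomial algebra in $n$ variables
satisfy a nontrivial relation $\sum_kr_k(\Sigma)g^k=0$. After cancelling
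a power of $g$, we may assume that the polynomial $r_0$ is nonzero.
Applying $\varphi$ and using \eqref{mod}, we get $r_0(\sigma)v_+=0$,
which is false. So $\varphi$ is injective. It is bijective, because it is
graded and both spaces have character \eqref{ch}.

Thus $v_+$ is cyclic. Since $\B$ is commutative and acts faithfully,
$\mathfrak a=0$, and the congruences \eqref{mod} are equalities. Hence
$\tau$ is surjective. It is injective because $\varphi$ is.
\end{proof}

In particular, the $G_{ij}$ generate $\Oc$, and $\tau$ is the map
$G_{ij}\mapsto F_{ij}$ of \cite{STV}.

\begin{rem}
The proof also gives the images of the generators $q_k$. By \eqref{beta},
\[
\varphi(q_k)=(-1)^k\prod_{j=0}^{k-1}\frac{2\zeta+\ell-j}{2\zeta+\nu-1-j}
\;\sum_{|J|=m}\sigma_k(z_s:s\notin J)\,v_J .
\]
\end{rem}

\subsection{Weyl group and transposition}
The transposition of $p$ and $q$ defines an isomorphism
$\iota:\Oc(\zeta,m,\ell)\to\Oc(-\zeta,\ell,m)$. It takes $\G$ to
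$\check\G$ and $\Sigma_s$ to $\check\Sigma_s$.

\begin{thm}[{\cite[Theorem 11.7]{STV}}]\label{thm Weyl}
Assume \eqref{ass}, and let $c$ be the constant in \eqref{c}. For all
$g\in\Oc$,
\[
\A\,\tau(g)\,\A^{-1}=\check\tau(\iota g),\qquad
\A\,\varphi(g)=\check\tau(\iota g)\,c\,\check v_+
=c\,\check\varphi(\iota g).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem A}, the first formula holds for the generators
$G_{ij}$. The second follows from the first and \eqref{c}.
\end{proof}

The constant $c$ is not written in \cite{STV}. It disappears if
$\check\varphi$ is normalized by $1\mapsto\A v_+$.

\subsection{Fibers of the Wronski map}

\begin{cor}\label{cor fib}
Assume \eqref{ass}. Let $b_1,\dots,b_n$ be distinct and nonzero, and let
$a_s=\sigma_s(b)$. Then $\tau,\varphi$ identify the
$\B(b;\mu;V[\nu])$-module $V[\nu]$ with the regular representation of
$\Oc_a$, and $\A$ corresponds to $c\,\iota$. The Wronski map has degree
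$\binom nm$.
\end{cor}

\begin{proof}
Reduce Theorems \ref{thm main} and \ref{thm Weyl} modulo the
$\sigma_s-a_s$. By Lemmas \ref{lem fib} and \ref{lem D}, $\VS[\nu]$
becomes $V[\nu]$, on which $\B$ acts as $\B(b;\mu;V[\nu])$. The regular
representation is faithful, so this algebra is isomorphic to $\Oc_a$.
Finally, $\dim\Oc_a=\dim V[\nu]=\binom nm$.
\end{proof}

\subsection{Arbitrary tensor products}\label{sec spin}
We return to $V=\otimes_{s=1}^nV_{m_s}$ and distinct nonzero numbers
$z_1,\dots,z_n$. Assume \eqref{ass} with $M$ in place of $n$. Consider
the fiber
\begin{equation}\label{Wr}
\Wr(p,q)=\frac{\mu+\nu/2}x\,\prod_{s=1}^n(x-z_s)^{m_s}
\end{equation}
of the Wronski map. Let $X$ be its open subscheme on which $p$ and $q$ do
not vanish simultaneously at any $z_s$.

A common zero is a multiple zero of the Wronskian. So if all $m_s=1$,
then $X$ is the whole fiber and the next statement is
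Corollary~\ref{cor fib}. In general the restriction is needed. For
$V=V_2$ the space $V[0]$ is one-dimensional, while the fiber has length
two and contains the pair $x^{\mp\zeta}(x-z_1)$.

\begin{cor}\label{cor spin}
The $\B(z;\mu;V[\nu])$-module $V[\nu]$ is isomorphic to the regular
representation of $\Oc_X$, and $\A$ corresponds to $c\,\iota$.
\end{cor}

\begin{proof}
Apply the preceding results to $\tilde V=V_1^{\otimes M}$ and the point
$b\in\C^M$ in which $z_s$ is repeated $m_s$ times. Then \eqref{Wr} is the
fiber over $a=\sigma(b)$, and $\Oc_a$ acts on $\tilde V[\nu]$ by the
values of the polynomials $\tau(g)$ at $b$.

At the point $b$, the operator $\D$ involves only the action of
$\slt^{\oplus n}$, one copy for each group of equal coordinates. Under
this action $\tilde V$ is a sum of modules $\otimes_sV_{k_s}$ with
$k_s\leq m_s$. The summand with all $k_s=m_s$ is $V=\tilde V^{S_b}$. Let
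$V'$ be the sum of the others. By Lemma~\ref{lem D} and \eqref{F}, the
exponents of $\F$ at $z_s$ on the summand $\otimes_sV_{k_s}$ are
\[
(m_s-k_s)/2,\qquad (m_s+k_s)/2+1 .
\]
An eigenvector of $\Oc_a$ in this summand gives a point $(p,q)$ of the
fiber. Since $\tau(\G)=\F$, the functions $p,q$ span the kernel of the
corresponding scalar operator. So they both vanish at $z_s$ if and only
if $k_s<m_s$. Thus the $\Oc_a$-module $V[\nu]$ is supported in $X$, and
$V'[\nu]$ is supported outside $X$.

By Theorem~\ref{thm main} and Lemma~\ref{lem fib},
$\Oc_a\cong(\tilde V[\nu]\otimes H)^{S_b}$. Filter this module by the
powers of the maximal ideal $\mathfrak m\subset H$. The successive
quotients are
$(\tilde V[\nu]\otimes\mathfrak m^j/\mathfrak m^{j+1})^{S_b}$, with
$\Oc_a$ acting on the first factor. For $j=0$ we get $V[\nu]$. For $j>0$
the second factor has no invariants, because $H^{S_b}=\C$. So the
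quotient lies in $V'[\nu]\otimes\mathfrak m^j/\mathfrak m^{j+1}$ and is
supported outside $X$. Hence $V[\nu]$ is the direct summand of the
finite-dimensional algebra $\Oc_a$ supported in $X$, which is $\Oc_X$.

By Lemma~\ref{lem D}, the image of $\Oc_a$ in $\End V[\nu]$ is
$\B(z;\mu;V[\nu])$. The statement on $\A$ is Theorem~\ref{thm Weyl}
evaluated at $b$.
\end{proof}

\subsection{Dynamical Bethe algebra and quasi-polynomials}
Let $M$ be even, $\mu\notin\Z$, and $\nu=0$. Then $\zeta=\mu/2$ and
$m=\ell=M/2$. Write $X[\mu]$ for the scheme $X$.

\begin{cor}
The space $E[\mu]$, as a module over the dynamical Bethe algebra, is
isomorphic to the regular representation of $\Oc_{X[\mu]}$. The Weyl
involution $E[\mu]\to E[-\mu]$ corresponds, up to the factor $c$, to the
transposition of the quasi-polynomials, $X[\mu]\cong X[-\mu]$.
\end{cor}

\begin{proof}
Combine Lemma~\ref{lem E} with Corollary~\ref{cor spin}. For
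$V=V_1^{\otimes n}$, the case proved in \cite{STV},
Corollary~\ref{cor fib} suffices.
\end{proof}

\end{document}
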